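# Sequential Bayesian Quadrature Is Optimal for Sobolev Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential Bayesian quadrature (SBQ) repeatedly adds the node that most reduces the posterior variance of an integral. It converges quickly in experiments, but for infinite-dimensional kernels the known guarantee is only the Monte Carlo rate $n^{-1/2}$. We prove that SBQ attains the optimal rate $n^{-s/d}$ for every kernel whose native space is a Sobolev space of order $s>d/2$, including all Matérn kernels. The target may be a bounded positive density on a bounded domain or a Gaussian mixture on $\mathbb R^d$, among others. If $s<d/2+1$ and the domain is bounded, it may be any probability measure. For a doubling target on a compact domain, the error is within a constant factor of that of the best $n$-point rule, for every $n$. An example shows that smoother kernels require some condition on the target. We also obtain rates faster than Monte Carlo for arbitrary targets and for tensor-product kernels, and we treat the version of SBQ that searches only among random candidates.

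## 1. Introduction

Bayesian quadrature, which goes back to Larkin [12] and O'Hagan [17], treats numerical integration as an inference problem. The integrand receives a Gaussian process prior, and its integral is estimated by the posterior mean; see [5] for a review. Huszár and Duvenaud [8] studied the natural sequential design for this problem, in which each new node minimizes the posterior variance of the integral. They called it sequential Bayesian quadrature (SBQ), observed very fast convergence, and left its rate open.

To state the problem, let $\mu$ be a Borel probability measure on a closed set $\Omega\subseteq\mathbb R^d$. Let $K$ be a bounded continuous positive definite kernel on $\Omega$, with reproducing kernel Hilbert space $(\mathscr H,\|\cdot\|)$. Write $K_x=K(x,\cdot)$ and $m=\int K_x\,d\mu(x)$. For a finite set of nodes $X\subset\Omega$, the posterior standard deviation of $\int f\,d\mu$ is

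$$
e(X)=\min_{w}\Big\|m-\sum_{x\in X}w_xK_x\Big\|
=\min_w\sup_{\|f\|\le1}\Big|\int f\,d\mu-\sum_{x\in X}w_xf(x)\Big|. \tag{1.1}
$$

The nodes can be chosen jointly or one at a time. *Joint optimization* gives the benchmark

$$
\sigma_n=\inf_{|X|\le n}e(X).
$$

For Sobolev kernels of order $s$ and regular targets, $\sigma_n$ has order $n^{-s/d}$. Computing it is a nonconvex problem in $nd$ variables, and the solution changes with $n$. *SBQ* keeps the earlier nodes and takes

$$
x_{n+1}\in\arg\min_{x\in\Omega}e(\{x_1,\dots,x_n,x\}). \tag{1.2}
$$

This is forward stepwise regression of $m$ on the dictionary $\{K_x\}$. In kernel interpolation it is known as the $f/P$-greedy algorithm.

The purpose of this paper is to determine whether (1.2) loses anything against joint optimization. For Sobolev kernels and regular targets, we show that it loses only a constant factor.

### 1.1. Related work and our contribution

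The bound $n^{-1/2}$ for SBQ appears in [19] and [18], and it also follows from the analysis of stepwise projection in [3]. To our knowledge, no better exponent has been proved for SBQ with Matérn kernels. The geometric rates in [10] concern finite-dimensional feature spaces. The results of [9] cover rules comparable to maximizing the pointwise posterior variance, which (1.2) need not be. The analysis of greedy interpolation in [21] benefits from smoothness for other selection rules, but its exponent is $1/2$ for the $f/P$ rule. Optimal rates are known for several non-greedy constructions, including random nodes [11, 2, 16].

Our starting point is the analysis of greedy projection pursuit by Zhan, Zhang and Xia [22], which builds on Siegel and Xu [20]; see also [13, 6]. When all coefficients are refitted, a new atom reduces the squared error by its squared correlation with the residual, *divided by its squared distance from the current span*. Compactness of the dictionary forces these distances to shrink, and this accelerates convergence.

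In those papers the atom of largest correlation enters the span, so a volume argument controls its distance. SBQ may instead select atoms that are almost in the span already, and then the volume argument gives no useful bound. We keep the distance in the denominator, average it against $\mu$, and bound the average *by the current error itself*. Positivity of $\mu$ makes this possible. Our results are as follows.

- **The optimal rate.** SBQ attains $n^{-s/d}$ for Sobolev kernels of every real order $s>d/2$ and a large class of densities. For $s<d/2+1$ on a bounded domain, the bound is uniform over all targets (Theorem 1).
- **Comparison with the best rule.** For doubling targets, the error after $n$ steps is at most $C\sigma_n$ (Theorem 2).
- **A limitation.** With $s=2$ and $d=1$, both conclusions fail uniformly over arbitrary targets (Theorem 3). In particular, forward stepwise selection does not inherit the entropy bound of the orthogonal greedy algorithm.
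- **Other kernels and random candidates.** SBQ beats Monte Carlo for every target when $\mathscr H$ is an algebra with polynomial approximation rates (Theorem 4). A random restriction of the search, analogous to feature bagging in [22], is treated in Theorem 5.

Several tools have earlier sources. The local estimate on the posterior variance is a norming-set argument [15]. Measuring a design through all of its holes is due to Krieg and Sonnleitner [11]. The thresholding in the proof of Theorem 2 is in the tradition of [4], and squares of functions are used for integration lower bounds in [7]. Recursions of the kind we derive also occur in greedy quantization [14].

### 1.2. Organization of this paper

Section 2 defines the algorithm and states the upper and lower bounds for Sobolev kernels. Section 3 treats general kernels and targets, and Section 4 treats random candidates. All proofs are in Section 5. Section 6 discusses the questions that remain.

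## 2. Quadrature with the greedy algorithm

For a finite set $X\subset\Omega$, let $V_X=\{f\in\mathscr H:f|_X=0\}$. This is the orthogonal complement of $\operatorname{span}\{K_x:x\in X\}$. Let $\Pi_X$ be the orthogonal projection onto $V_X$, and put

$$
r_X=\Pi_Xm,\qquad P_X(x)=\|\Pi_XK_x\|.
$$

Thus $r_X$ is the residual, and $P_X(x)$ is the distance from $K_x$ to the current span. By duality,

$$
e(X)=\|r_X\|=\sup_{f\in V_X,\ \|f\|\le1}\int f\,d\mu,
\qquad
P_X(x)=\sup_{f\in V_X,\ \|f\|\le1}f(x). \tag{2.1}
$$

Since $r_X(x)=\langle r_X,\Pi_XK_x\rangle$, the gain from adding $x$ is

$$
G_X(x):=e(X)^2-e(X\cup\{x\})^2=\frac{r_X(x)^2}{P_X(x)^2}. \tag{2.2}
$$

When $P_X(x)=0$, both $r_X(x)$ and $G_X(x)$ are zero. The supremum of $G_X$ need not be attained, so we allow inexact maximization.

**SBQ.** Fix $\gamma\in(0,1]$ and set $X_0=\emptyset$. Given $X_n$, choose any $x_{n+1}\in\Omega$ with

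$$
G_{X_n}(x_{n+1})\ge\gamma\sup_{x\in\Omega}G_{X_n}(x).
$$

Set $X_{n+1}=X_n\cup\{x_{n+1}\}$ and refit all weights. We write $e_n=e(X_n)$. The case $\gamma=1$ is (1.2).

Let $B(x,t)$ denote an open Euclidean ball. Our main assumption is the following.

**Assumption (S).** For some $s>d/2$, the space $\mathscr H$ consists of the restrictions to $\Omega$ of functions in $H^s(\mathbb R^d)$, and its norm is equivalent to the restriction norm. Moreover, there is $\kappa\in(0,1)$ such that $\Omega\cap B(x,t)$ contains a ball of radius $\kappa t$ whenever $x\in\Omega$ and $0<t\le1$.

We put $\nu=s-d/2$. The assumption holds for the Matérn kernel of order $\nu$ on $\mathbb R^d$ or on the closure of a bounded Lipschitz domain. It does not require $K$ to be translation invariant.

If $\mu$ has a density $\rho$, define

$$
\underline\rho(x)=\operatorname*{ess\,inf}_{\Omega\cap B(x,1)}\rho,
\qquad q=\frac{4s}{2s+d}\in(1,2).
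$$

**Theorem 1 (upper bound of SBQ).** *Assume (S) and one of the following conditions.*

*(a) The measure $\mu$ has a density with $\underline\rho>0$ on $\Omega$ and $\int_\Omega\rho^{q}\,\underline\rho^{\,2-2q}\,dx<\infty$.*

*(b) The set $\Omega$ is bounded, $s<d/2+1$, and $\mu$ is any probability measure.*

*Then every run of SBQ satisfies*

$$
e_n\le Cn^{-s/d},\qquad n\ge1.
$$

*The constant depends only on $K$, $\Omega$, $\gamma$ and, in case (a), the integral in the hypothesis.*

**Remark 1.** On a bounded domain, (a) holds for every density in $L^q$ that is bounded away from zero. On $\mathbb R^d$, it holds for every finite mixture of nondegenerate Gaussians, because then $\underline\rho(x)\ge ce^{-C|x|}\rho(x)$ and $2-q>0$.

Call $\mu$ *doubling*, with constant $D$, if $0<\mu(B(x,2t))\le D\mu(B(x,t))$ for all $x\in\Omega$ and $t>0$. This class contains densities bounded between positive constants, products of Beta densities on a cube, and some singular measures. For these targets SBQ can be compared directly with joint optimization.

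**Theorem 2 (comparison with the best rule).** *Assume (S), and let $\Omega$ be compact and $\mu$ doubling. Then every run of SBQ satisfies*

$$
e_n\le C\sigma_n\le C'n^{-s/d},\qquad n\ge1,
$$

*where $C$ and $C'$ depend only on $K$, $\Omega$, $\gamma$ and $D$.*

The next theorem shows that the exponent is optimal and that the conditions on the target cannot simply be dropped. Its first part is classical [1].

**Theorem 3 (lower bounds).**

*(i) Assume (S). If $\mu$ dominates a positive multiple of Lebesgue measure on some ball, then $\sigma_n\ge cn^{-s/d}$ for all $n\ge1$.*

*(ii) There are a compact set $\Omega\subset\mathbb R$ and a kernel satisfying (S) with $s=2$ that have the following property. For each $\gamma$ and all large $n$, there is a probability measure for which $\sigma_n\le Cn^{-2}$, while every run of SBQ whose first step is exact satisfies $e_n\ge cn^{-15/8}$. The constants do not depend on $n$.*

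## 3. General kernels and general targets

A weaker conclusion holds without any regularity of the target, and for kernels outside (S).

**Assumption (A).** There are $A,\beta>0$ with the following two properties.

- For every $f\in\mathscr H$, we have $f^2\in\mathscr H$ and $\|f^2\|\le A\|f\|^2$.
- For every $k\ge1$, some subspace $U_k\subset\mathscr H$ of dimension at most $k$ satisfies $\int\operatorname{dist}(K_x,U_k)^2\,d\mu(x)\le Ak^{-\beta}$.

**Theorem 4 (faster than Monte Carlo).** *Under (A), every run of SBQ satisfies*

$$
e_n\le Cn^{-(\beta+1)/(\beta+2)},\qquad n\ge1.
$$

*In particular, under (S) with $\Omega$ bounded, $e_n\le Cn^{-2s/(2s+d)}$ uniformly over all probability measures.*

**Remark 2.** Consider a tensor product of univariate Sobolev kernels of order $s>1/2$ on $[0,1]^d$. Its native space is an algebra, and standard hyperbolic-cross approximation gives (A) for every $\beta<2s-1$ and every $\mu$. Theorem 4 then gives every exponent below $2s/(2s+1)$, whatever the dimension.

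## 4. SBQ with random candidates

In practice the gain is often maximized over a random sample of points. This plays the role that a random subset of predictors plays in [22].

**Randomized SBQ.** At each step, draw one or more candidates with distribution $\mu$, independently of the past. Add a candidate with the largest gain and refit all weights. The number of candidates may vary between steps.

**Theorem 5 (rate of randomized SBQ).** *The following bounds hold with constants independent of the numbers of candidates.*

*(i) If (S) holds, $\Omega$ is bounded, and $\mu$ has a density bounded between positive constants, then $\mathbf E\,e_n^2\le Cn^{-2s/d}$.*

*(ii) If (A) holds, then $\mathbf E\,e_n^2\le Cn^{-2(\beta+1)/(\beta+2)}$.*

With one candidate per step the nodes are independent, and the rate in (i) is known from [11]. With more candidates the nodes are dependent, and their conditional distribution can be far from $\mu$.

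## 5. Proofs

Throughout, $c$ and $C$ are positive constants whose values may vary. They never depend on $X$ or $n$. When $X$ is fixed, we abbreviate $e(X),r_X,P_X,G_X$ to $e,r,P,G$. For a ball $B$, the concentric ball with $a$ times its radius is $aB$.

We use the Vitali covering lemma in the following form.

> **(V)** Given $E\subseteq\mathbb R^d$ and $t:E\to(0,1]$, there are countably many disjoint balls $B_i=B(z_i,t_i)$, with $z_i\in E$ and $t_i=t(z_i)$, such that every $x\in E$ lies in some $3B_i$ with $t(x)\le2t_i$.

We also use an elementary recursion. If $b>0$ and $v_n\ge0$, then

$$
v_{n+1}\le v_n-cv_n^{1+b}\ \text{ for all }n\ge0
\quad\Longrightarrow\quad
v_n\le(cbn)^{-1/b}\ \text{ for all }n\ge1. \tag{5.1}
$$

Indeed, whenever $v_{n+1}>0$, we have $v_{n+1}^{-b}\ge v_n^{-b}(1-cv_n^b)^{-b}\ge v_n^{-b}+cb$.

The first lemma reduces the problem to bounding the average distance from the current span.

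**Lemma 1 (gain of one step).** *If $e>0$, then*

$$
\sup_\Omega G\ge\frac{e^4}{(\int P\,d\mu)^2},
\qquad
\int G\,d\mu\ge\frac{e^4}{\int P^2\,d\mu}.
$$

*Proof.* By (2.2),

$$
e^2=\langle r,m\rangle=\int r\,d\mu\le\int G^{1/2}P\,d\mu.
$$

Bounding $G$ by its supremum gives the first inequality. The Cauchy–Schwarz inequality gives the second. $\square$

The next three lemmas assume (S). Together they show that a large value of $P$ requires a nearby hole in the design, and that all holes contribute to $e$.

**Lemma 2 (local polynomial approximation).** *For $F\in H^s(\mathbb R^d)$ and any ball $B$ of radius $t$, there is a polynomial $p$ of degree at most $k=\lfloor\nu\rfloor$ with*

$$
\sup_B|F-p|\le Ct^\nu\|F\|_{H^s}.
$$

*Proof.* Write $F=F_1+F_2$, where $F_1$ contains the frequencies $|\xi|\le1/t$. By the Cauchy–Schwarz inequality,

$$
\|F_2\|_\infty\le C\|F\|_{H^s}\Big(\int_{|\xi|>1/t}|\xi|^{-2s}d\xi\Big)^{1/2}\le Ct^\nu\|F\|_{H^s}.
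$$

Since $k+1>\nu$, every derivative of order $k+1$ similarly satisfies

$$
\|\partial^\alpha F_1\|_\infty\le C\|F\|_{H^s}\Big(\int_{|\xi|\le1/t}|\xi|^{2k+2-2s}d\xi\Big)^{1/2}\le Ct^{\nu-k-1}\|F\|_{H^s}.
$$

Take $p$ to be the Taylor polynomial of $F_1$ of degree $k$ at the center of $B$. $\square$

**Lemma 3 (holes).** *There is $\varepsilon\in(0,1/4)$ with the following property. For every finite $X\subset\Omega$, there are disjoint balls $B_i=B(z_i,t_i)$, with $z_i\in\Omega$ and $t_i\le1/4$, such that:*

*(i) each set $(B_i\cap\Omega)\setminus X$ contains a ball $B(y_i,2\varepsilon t_i)$;*

*(ii) every $x\in\Omega$ with $P(x)>0$ lies in some $3B_i$ with $P(x)\le Ct_i^\nu$.*

*Proof.* Fix $x\in\Omega$ and $t\le1$. By (S), there is a ball $B'=B(y,\kappa t)\subseteq\Omega\cap B(x,t)$. For a polynomial $p$ of degree at most $\lfloor\nu\rfloor$, put $M=\sup_{B(x,t)}|p|$. Equivalence of norms on polynomials, together with scaling, gives $C_1=C_1(d,\nu,\kappa)$ such that

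$$
M\le C_1\sup_{\frac12B'}|p|,
\qquad
\sup_{B(x,t)}|\nabla p|\le C_1M/t.
$$

Set $\varepsilon=\min\{\kappa/4,\,1/(4C_1^2)\}$.

Suppose that every ball of radius $2\varepsilon t$ inside $B'$ contains a node. Then each point of $\frac12B'$ is within $2\varepsilon t$ of $X\cap B'$. Hence

$$
M\le C_1\max_{X\cap B'}|p|+2\varepsilon C_1^2M,
\qquad\text{so}\qquad
M\le2C_1\max_{X\cap B'}|p|.
$$

Take $f\in V_X$ with $\|f\|\le1$. Extend it to $F$ with $\|F\|_{H^s}\le C$, and let $p$ be given by Lemma 2 on $B(x,t)$. Since $F$ vanishes at the nodes, $|p|\le Ct^\nu$ on $X\cap B'$. Therefore $M\le Ct^\nu$ and $|f(x)|\le Ct^\nu$. By (2.1), we obtain $P(x)\le C_2t^\nu$ for some constant $C_2$.

Now define $t(x)=(c_0P(x))^{1/\nu}$. Choose $c_0<1/C_2$ small enough that $t(x)\le1/4$ for all $X$ and $x$. This is possible because $P(x)^2\le K(x,x)$ is bounded.

If $P(x)>0$, the inequality $P(x)\le C_2t(x)^\nu$ is false. Thus $\Omega\cap B(x,t(x))$ contains a ball of radius $2\varepsilon t(x)$ without nodes. Apply (V) to $E=\{P>0\}$ and this function $t$. $\square$

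**Lemma 4 (holes contribute to the error).** *Let $B(y_i,2u_i)$ be countably many balls without nodes, with $u_i\le1$. Suppose no point belongs to more than $L$ of them. Then*

$$
\sum_iu_i^{2\nu}\mu(B(y_i,u_i))^2\le CL\,e^2.
$$

*Proof.* It suffices to treat a finite family. Fix a nonnegative $\psi\in C_c^\infty(B(0,2))$ that equals one on $B(0,1)$, and define

$$
Tb=\sum_ib_i\,\psi\big((\cdot-y_i)/u_i\big).
$$

For $j=0$ and $j=\lceil s\rceil$, bounded overlap and $u_i\le1$ give

$$
\|Tb\|_{H^j}^2\le CL\sum_ib_i^2u_i^{d-2j}.
$$

Complex interpolation between these two estimates yields

$$
\|Tb\|_{H^s}^2\le CL\sum_ib_i^2u_i^{-2\nu}.
$$

Put $\mu_i=\mu(B(y_i,u_i))$, $b_i=u_i^{2\nu}\mu_i$ and $S=\sum_iu_i^{2\nu}\mu_i^2$. The restriction of $Tb$ to $\Omega$ belongs to $V_X$ and has norm at most $(CLS)^{1/2}$. Because $\mu$ and $\psi$ are nonnegative, its integral is at least $S$. By (2.1), $S\le e\,(CLS)^{1/2}$. $\square$

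*Proof of Theorem 1.* Put $\theta=\nu/(2s)$. We shall prove that every finite design satisfies

$$
\int P\,d\mu\le Ce^{2\theta}. \tag{5.2}
$$

Since $4-4\theta=2+d/s$, Lemma 1 then gives

$$
\sup_\Omega G\ge ce^{2+d/s}. \tag{5.3}
$$

Thus $e_{n+1}^2\le e_n^2-c\gamma(e_n^2)^{1+d/(2s)}$, and (5.1) proves the theorem.

*Case (a).* Take the balls of Lemma 3 and put $\mu_i=\mu(B(y_i,\varepsilon t_i))$. If $x\in3B_i\cap\Omega$, then $B(y_i,\varepsilon t_i)\subseteq\Omega\cap B(x,1)$. Hence $\underline\rho(x)\le Ct_i^{-d}\mu_i$. Lemmas 3 and 4 give

$$
\int_\Omega P^{2s/\nu}\underline\rho^{\,2}\,dx
\le C\sum_it_i^{2s}\,t_i^{d}\,t_i^{-2d}\mu_i^2
=C\sum_it_i^{2\nu}\mu_i^2\le Ce^2. \tag{5.4}
$$

We have $q=1/(1-\theta)$ and $2\theta q=2q-2$. Hölder's inequality therefore gives

$$
\int_\Omega P\rho\,dx
\le\Big(\int_\Omega P^{2s/\nu}\underline\rho^{\,2}\,dx\Big)^\theta
\Big(\int_\Omega\rho^q\underline\rho^{\,2-2q}\,dx\Big)^{1-\theta}.
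$$

This proves (5.2).

*Case (b).* Define $t(x)=\min\{1,\operatorname{dist}(x,X)\}/12$, with $\operatorname{dist}(x,\emptyset)=\infty$. Since $\nu<1$, the polynomial in Lemma 2 is constant. That lemma and the boundedness of $P$ show that $P(x)\le Ct(x)^\nu$.

Apply (V) to $\Omega\setminus X$ and this function $t$. The resulting balls $6B_i$ contain no nodes. They also have bounded overlap. Indeed, $t$ is $1/12$-Lipschitz, so $z\in6B_i$ implies

$$
\tfrac23t(z)\le t_i\le2t(z),
\qquad B_i\subseteq B(z,14t(z)).
$$

The $B_i$ are disjoint, so at most $21^d$ indices can satisfy these conditions.

Put $a_i=t_i^\nu\mu(3B_i)$. The covering property and Lemma 4 give

$$
\int P\,d\mu\le C\sum_ia_i,
\qquad
\sum_ia_i^2\le Ce^2.
$$

Let $\lambda=d/(d+\nu)$. By Hölder's inequality, bounded overlap and the boundedness of $\Omega$,

$$
\sum_ia_i^\lambda
\le\Big(\sum_i\mu(3B_i)\Big)^\lambda\Big(\sum_it_i^d\Big)^{1-\lambda}\le C.
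$$

Finally, $2\theta+\lambda(1-\theta)=1$, so

$$
\sum_ia_i\le\Big(\sum_ia_i^2\Big)^\theta\Big(\sum_ia_i^\lambda\Big)^{1-\theta}\le Ce^{2\theta}.
$$

This proves (5.2) in case (b). $\square$

*Proof of Theorem 2.* Define $a(x,t)=t^\nu\mu(B(x,t))$. Call a ball *admissible* if its center is in $\Omega$ and its radius is at most one. Let

$$
\tau_n=\sup\ \min_{1\le i\le n}a(z_i,t_i),
$$

where the supremum is over all families of $n$ disjoint admissible balls $B(z_i,t_i)$. The sequence $\tau_n$ is nonincreasing.

*Step 1: properties of $\tau_n$.* We claim that

$$
\tau_1\ge c,\qquad
\tau_{2n}\ge c\tau_n,\qquad
\tau_n\le Cn^{-1-\nu/d},\qquad
\sigma_n^2\ge cn\tau_{2n}^2. \tag{5.5}
$$

The first inequality holds because boundedly many admissible unit balls cover $\Omega$.

For the second, (S) shows that each admissible $B(x,t)$ contains two disjoint admissible balls $B(y,\kappa t/2)$. Each satisfies $B(x,t)\subseteq B(y,2t)$. Doubling then gives $a(y,\kappa t/2)\ge c\,a(x,t)$.

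For the third, consider $n$ disjoint admissible balls. More than half have measure at most $2/n$, and more than half have radius at most $Cn^{-1/d}$. At least one has both properties.

For the fourth, a design with at most $n$ nodes misses at least $n$ of any $2n$ disjoint admissible balls. Apply Lemma 4 to these balls and use doubling.

*Step 2: the average distance.* We show that every design satisfies

$$
\int P\,d\mu\le C\big(n\tau_n+e^2/\tau_n\big)
\qquad\text{for every }n\ge1. \tag{5.6}
$$

Take the balls of Lemma 3 and put $a_i=a(z_i,t_i)$. Since $3B_i\subseteq B(y_i,4t_i)$ and $y_i\in\Omega$, doubling shows that $\mu(B_i)$, $\mu(3B_i)$ and $\mu(B(y_i,\varepsilon t_i))$ are comparable. Lemmas 3 and 4 therefore give

$$
\int P\,d\mu\le C\sum_ia_i,
\qquad
\sum_ia_i^2\le Ce^2.
$$

Set $\tau=2^\nu D\tau_n$. The terms with $a_i>\tau$ sum to at most $Ce^2/\tau$.

To handle the remaining terms, define

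$$
u(x)=\sup\{t\in(0,1]:a(x,t)\le\tau\},\qquad x\in\Omega.
$$

This number is positive because $a(x,t)\le t^\nu$. Left continuity in $t$ gives $a(x,u(x))\le\tau$. If $u(x)<1$, then $a(x,2u(x))>\tau$, and doubling gives $a(x,u(x))>\tau_n$.

Apply (V) to $u$, obtaining disjoint balls $B_j'=B(z_j',u_j)$. Fewer than $n$ of them have $u_j<1$, by the definition of $\tau_n$. Boundedly many have $u_j=1$. Their total number is therefore at most $Cn$.

If $a_i\le\tau$, then $t_i\le u(z_i)$. By (V), we can assign to $i$ an index $j$ with $t_i\le2u_j$ and $B_i\subseteq5B_j'$. Since the $B_i$ are disjoint, the terms assigned to $j$ sum to at most

$$
(2u_j)^\nu\mu(5B_j')\le C\,a(z_j',u_j)\le C\tau.
$$

Summing over $j$ proves (5.6).

*Step 3: counting iterations.* By (5.6) and Lemma 1, for every $k\ge0$ and $n\ge1$,

$$
e_k^2\ge n\tau_n^2
\quad\Longrightarrow\quad
e_k^2-e_{k+1}^2\ge c\tau_n^2. \tag{5.7}
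$$

Put $E_j=2^j\tau_{2^j}^2$. Since $e_0\le C$ and $\tau_1\ge c$, the squared error is at most $E_0$ after boundedly many steps.

Suppose the squared error is at most $E_j$. As long as it exceeds $E_{j+1}$, (5.7) and (5.5) show that each step reduces it by at least $c\tau_{2^j}^2$. It is therefore at most $E_{j+1}$ after at most $C2^j$ further steps. Summing over $j$ gives a constant $C_3\ge1$ such that

$$
e_n^2\le E_j\qquad\text{whenever }n\ge C_32^j.
$$

For $n\ge C_3$, choose $j$ with $C_32^j\le n<C_32^{j+1}$. A bounded number of applications of the second inequality in (5.5) gives

$$
e_n^2\le n\tau_{2^j}^2\le Cn\tau_{2n}^2.
$$

The bound $e_n^2\le Cn\tau_{2n}^2$ also holds for $n<C_3$, because then $\tau_{2n}\ge c$. The last two inequalities in (5.5) now yield $e_n\le C\sigma_n$ and $\sigma_n\le e_n\le Cn^{-s/d}$. $\square$

*Proof of Theorem 3.* (i) The given ball contains $2n$ disjoint balls of radius $cn^{-1/d}$. Any $n$ nodes miss at least $n$ of them. Lemma 4 gives

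$$
e^2\ge cn\cdot n^{-2\nu/d}\cdot n^{-2}=cn^{-2s/d}.
$$

(ii) Let $\Omega=[-1,1]\cup[2,3]$, and let $\varphi(t)=(1+|t|)e^{-|t|}$ be the Matérn function of order $3/2$. Put $K(x,y)=\varphi(x-y)$ when $x$ and $y$ lie in the same interval, and $K(x,y)=0$ otherwise.

The space $\mathscr H$ is the orthogonal sum of two spaces equivalent to $H^2$, so (S) holds with $s=2$. The squared error is a sum of contributions from the two intervals. On each interval, the gain depends only on the nodes in that interval.

For small $h>0$, take

$$
\mu=\tfrac14\delta_{-h}+\tfrac14\delta_h+\tfrac12\operatorname{Unif}[2,3].
$$

Placing two nodes at $\pm h$ and applying Theorem 1 on $[2,3]$ shows that $\sigma_n\le Cn^{-2}$ for $n\ge3$.

At the first step, $G_\emptyset=m^2$. On $[-1,1]$,

$$
m(x)=\tfrac14\{\varphi(x-h)+\varphi(x+h)\}.
$$

This function is even, strictly concave on $[-h,h]$, and decreasing in $|x|$ outside that interval. Its maximum $m(0)=\varphi(h)/2$ tends to $1/2$ as $h\to0$. On $[2,3]$, the maximum of $m$ is a constant smaller than $1/2$. Thus an exact first step selects $x_1=0$ when $h$ is small.

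As long as $0$ is the only node in $[-1,1]$, on that interval we have

$$
r(x)=\tfrac14\{\varphi(x-h)+\varphi(x+h)\}-\tfrac12\varphi(h)\varphi(x),
\qquad
P(x)^2=1-\varphi(x)^2\ge cx^2.
$$

The function $\varphi''(t)=(|t|-1)e^{-|t|}$ is Lipschitz. Hence

$$
|r'(x)|\le\tfrac14|\varphi'(x-h)+\varphi'(x+h)-2\varphi'(x)|
+\tfrac12(1-\varphi(h))|\varphi'(x)|\le Ch^2.
$$

Since $r(0)=0$, it follows that $G\le Ch^4$ on $[-1,1]$. On the other hand, the expansion $\varphi(t)=1-t^2/2+|t|^3/3+O(t^4)$ shows that this interval contributes

$$
\int_{[-1,1]}r\,d\mu=\tfrac12r(h)=\tfrac16h^3+O(h^4)
$$

to the squared error.

With at most $n$ nodes, the error on $[2,3]$ is at least $cn^{-2}$ by part (i). Applying (5.3) on that interval gives

$$
\sup_{[2,3]}G\ge c(n^{-2})^{5/2}=cn^{-5}.
$$

Choose $h=c_1n^{-5/4}$, with $c_1$ so small that $Ch^4<\gamma cn^{-5}$. By induction, all of $x_2,\dots,x_n$ lie in $[2,3]$. Consequently $e_n^2\ge ch^3\ge cn^{-15/4}$. $\square$

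*Proof of Theorem 4.* Fix $X$ with $e>0$. Let $f_1,\dots,f_l$, where $l\le k$, be an orthonormal basis of $\Pi_XU_k\subseteq V_X$. Then

$$
P(x)^2=\sum_{j=1}^lf_j(x)^2+\operatorname{dist}(\Pi_XK_x,\Pi_XU_k)^2
\le\sum_{j=1}^lf_j(x)^2+\operatorname{dist}(K_x,U_k)^2.
$$

Each $f_j^2$ belongs to $V_X$ and has norm at most $A$. By (2.1), $\int f_j^2\,d\mu\le Ae$. Therefore

$$
\int P^2\,d\mu\le Ake+Ak^{-\beta}.
$$

Take $k=\lceil e^{-1/(\beta+1)}\rceil$. Since $e\le\|m\|$ is bounded, we obtain $\int P^2\,d\mu\le Ce^{\beta/(\beta+1)}$. Lemma 1 gives

$$
\sup_\Omega G\ge\int G\,d\mu\ge c(e^2)^{1+b},
\qquad b=\frac{\beta+2}{2\beta+2}. \tag{5.8}
$$

The first assertion follows from (5.1).

Now assume (S) with $\Omega$ bounded. The first property in (A) holds because $H^s(\mathbb R^d)$ is an algebra for $s>d/2$. For the second, choose a set $Z\subset\Omega$ of at most $k$ points such that every point of $\Omega$ is within $Ck^{-1/d}$ of $Z$. The holes in Lemma 3 then have radius at most $Ck^{-1/d}$, so $P_Z\le Ck^{-\nu/d}$.

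Taking $U_k=\operatorname{span}\{K_z:z\in Z\}$ gives (A) with $\beta=2\nu/d$, uniformly in $\mu$. For this value, $(\beta+1)/(\beta+2)=2s/(2s+d)$. $\square$

*Proof of Theorem 5.* The selected node gains at least as much as the first candidate. Hence

$$
\mathbf E(e_{n+1}^2\mid X_n)\le e_n^2-\int G_{X_n}\,d\mu.
$$

In case (i), Hölder's inequality and (5.4) give

$$
\int P^2\,d\mu\le C\Big(\int_\Omega P^{2s/\nu}\,dx\Big)^{\nu/s}\le C(e^2)^{\nu/s}.
$$

By Lemma 1, $\int G\,d\mu\ge c(e^2)^{1+b}$ with $b=d/(2s)$. In case (ii), the same inequality holds with the value of $b$ in (5.8).

In either case, Jensen's inequality shows that $v_n=\mathbf E\,e_n^2$ satisfies $v_{n+1}\le v_n-cv_n^{1+b}$. An application of (5.1) completes the proof. $\square$

## 6. Discussion

The acceleration used in [20, 22] comes from the distance between a candidate atom and the span already constructed. For quadrature against a positive measure, this distance can be controlled without knowing where the algorithm has placed its nodes. Under the hypotheses of Theorem 1, inequality (5.3) holds for every design. The optimal rate therefore persists if SBQ starts from an arbitrary design, or if other nodes are inserted between its steps.

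Three questions remain. First, for $s\ge d/2+1$, Theorems 3 and 4 do not determine the worst-case exponent over all probability measures. Second, we do not know whether SBQ attains the optimal rate for tensor-product kernels. Third, the Gaussian kernel used in the experiments of [8] is not covered here. Its native space contains no compactly supported bumps and is not an algebra, so neither of our bounds on the average distance applies to it.
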